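\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ta}{\mathrm{Ta}_p}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\rhobar}{\overline{\rho}}

\begin{document}
\title[Mazur-Tate via a determinant identity]{The anticyclotomic Mazur-Tate conjecture via a determinant identity}
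\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23; Secondary 11F33, 11G18}
\keywords{Mazur-Tate conjectures, Fitting ideals, Euler systems, Shimura curves}

\begin{abstract}
We give a short proof of C.-H. Kim's theorem that the Bertolini-Darmon element of an ordinary newform of weight two lies in the Fitting ideal of the dual Selmer group over a cyclic ring class extension. The Euler system argument is replaced by one identity between determinants. We use neither Ihara's lemma, multiplicity one, non-vanishing of $L$-values, nor the structure theory of Iwasawa modules.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Mazur and Tate \cite{MT87} predicted that the modular element of an elliptic curve over a finite abelian extension belongs to the Fitting ideal of the dual Selmer group. Kim \cite{Kim16} proved an anticyclotomic version for ordinary newforms of weight two. This article gives a simpler proof of his theorem.

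We keep the Heegner cohomology classes of Bertolini and Darmon \cite{BD05} but use them differently. The usual argument specializes the Iwasawa algebra to discrete valuation rings, runs an induction in each of them, and reassembles the results, first into a characteristic ideal and then into a Fitting ideal. We write down a skew-symmetric matrix whose determinant generates the Fitting ideal, and we compute this determinant by column operations which the Heegner classes supply.

The computation never asks whether a level-raised eigenform is unique, or even non-zero. This makes the classes much easier to construct, and we prove the level raising and both reciprocity laws in the form we need. The geometric results that we quote are the classical descriptions of the reductions of Shimura curves. They are stated in \S\ref{sec:curves}, and none of them involves the newform or a Selmer group.

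\subsection{Setting the stage}
\subsubsection{The modular form}
Let $f\in S_2(\Gamma_0(N))$ be a newform with Hecke eigenvalues $a_q$, ordinary at a prime $p\geq5$ with $p\nmid N$. Its $p$-adic coefficient ring $\cO$ has uniformizer $\varpi$ and residue field $\mathbb{F}$, and $\cO_n=\cO/\varpi^n$. The unit root of $X^2-a_pX+p$ is $\alpha$.

Let $\rho:G_\Q\to\mathrm{Aut}_\cO(T)$ be the Galois representation of $f$. Its determinant is the cyclotomic character $\chi$, and $\mathrm{tr}\,\rho(\Fr_q)=a_q$ for $q\nmid Np$. As in \cite{Kim16}, $\rhobar$ is absolutely irreducible throughout. Put $A=A_\infty=T\otimes\Q_p/\Z_p$ and $A_n=A[\varpi^n]\simeq T/\varpi^n$.

\subsubsection{The fields}
Let $K$ be an imaginary quadratic field of discriminant prime to $Np$. Write $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. We suppose that $N^-$ is square-free with an odd number of prime factors.

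Fix $c\geq1$ prime to $Np$. Let $H_s$ be the ring class field of conductor $cp^s$, and $\cG_s=\Gal(H_s/K)$. Fix a subextension $F/K$ of $H_0$ of degree prime to $p$. For $0\leq r\leq\infty$, let $F_r$ be the compositum of $F$ and the $r$-th layer of the anticyclotomic $\Z_p$-extension. Put
\[
G_r=\Gal(F_r/K),\qquad \Lambda_n=\cO_n[G_n],\qquad \Lambda=\cO[[G_\infty]]=\varprojlim\Lambda_n .
\]
Let $\gamma$ generate $\Gal(F_\infty/F)$ topologically. Complex conjugation $\tau$ acts on these groups by inversion, and $*$ denotes the resulting involution of the group rings.

By class field theory, $F/\Q$ is unramified at $Np$ and $F_\infty/F$ is unramified outside $p$. An inert prime not dividing $cp^s$ splits completely in $H_s/K$. A split prime $q\neq p$ is finitely decomposed in $F_\infty$, since no positive power of a prime of $K$ above $q$ is generated by a rational integer.

For $m=m'p^r$ prime to $N$ with $p\nmid m'$, Kim's cyclic extension $K(m)$ is our $F_r$, with $F=K(m')$ and $c=m'\prod_{q\mid m'}q$.

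\subsection{Running hypotheses}
The next three conditions are in force everywhere.

\begin{assu}[$N^+$-minimality]
The conductor of $\rhobar$ is divisible by $N^+$.
\end{assu}
\begin{assu}[Condition CR]
The representation $\rhobar$ is ramified at each $q\mid N^-$ with $q^2\equiv1\pmod p$.
\end{assu}
\begin{assu}[Condition PO]
We have $\alpha^d\not\equiv1\pmod\varpi$, where $d$ is the residue degree of $p$ in $F/\Q$.
\end{assu}

\begin{rem}
The last condition is a restatement of Kim's. If $p$ is inert, then $d=2$ and it says $a_p\not\equiv\pm1$. If $p$ splits, it says that no character of $G_0$ takes a value congruent to $\alpha$ on a Frobenius above $p$.
\end{rem}

\subsection{Main theorems}
The elements $L_p$ are defined in \S\ref{sec:theta}. The $N^-$-ordinary Selmer group $\Sel_{N^-}$ and the minimal Selmer group $\Sel$ are defined in \S\ref{sec:selmer}, and $\vee$ denotes the Pontryagin dual.

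\begin{thm}[The Euler system divisibility]\label{thm:I}
We have
\[
L_p(F_\infty,f_\alpha)\in\Fitt_\Lambda\big(\Sel_{N^-}(F_\infty,A)^\vee\big)\subseteq\Fitt_\Lambda\big(\Sel(F_\infty,A)^\vee\big).
\]
\end{thm}

\begin{thm}[The Mazur-Tate conjecture]\label{thm:II}
For every finite $r\geq0$, we have
\[
L_p(F_r,f)\in\Fitt_{\cO[G_r]}\big(\Sel_{N^-}(F_r,A)^\vee\big)\subseteq\Fitt_{\cO[G_r]}\big(\Sel(F_r,A)^\vee\big).
\]
\end{thm}

\begin{rem}
These statements contain Main Theorems I and II of \cite{Kim16}. Kim also assumes that $F/K$ is cyclic, that $\rhobar$ has big image, and, for the minimal Selmer group at finite level, that $f$ is $N^-$-minimal. We do not need these assumptions.
\end{rem}

\subsection{Strategy and structure}
\subsubsection{The strategy}
Let $\M$ be a skew-symmetric matrix and $v$ a vector with $v_1=0$ and $\M v=(\theta,0,\dots,0)^{\mathsf T}$. Then, for $k>1$,
\begin{equation}\label{eq:key}
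v_k^2\,\det\M=\theta^2\,\det\M^{(k)},
\end{equation}
where $\M^{(k)}$ is $\M$ with the rows and columns $1$ and $k$ deleted. For us, $\M$ presents the dual Selmer group and $v$ lists the localizations of a Heegner class. The first reciprocity law says that $\theta$ is the given theta element. The second says that each $v_k$ is a theta element of higher level, so the step can be repeated with $(\M^{(k)},v_k)$. Over a domain the resulting identities telescope, and $\det\M$ divides $\theta^2$. The Heegner classes exist only over the finite rings $\Lambda_n$, and we reach a domain by compactness.

\subsubsection{The structure}
Earlier work is discussed in \S\ref{sec:history}. Theta elements and Selmer groups are set up in \S\S\ref{sec:theta}--\ref{sec:selmer}, and \eqref{eq:key} is proved in \S\ref{sec:criterion}. In \S\ref{sec:reduction}, we reduce Theorem \ref{thm:II} to Theorem \ref{thm:I}. The Heegner classes are built in \S\S\ref{sec:curves}--\ref{sec:classes} and the matrix in \S\ref{sec:matrix}. The two are combined in \S\ref{sec:end}.

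\section{Remarks on earlier proofs}\label{sec:history}
For $F=K$, the divisibility of characteristic ideals is due to Bertolini and Darmon \cite{BD05}, with extensions by Pollack and Weston \cite{PW11} and Chida and Hsieh \cite{CH15}. Admissible primes and their selection, the Heegner classes, the two reciprocity laws, and the freeness of relaxed Selmer groups all originate in \cite{BD94,BD05}.

Kim \cite{Kim16} carries this method over to $K(m'p^\infty)$. His level raising uses multiplicity one and Ihara's lemma. His passage to Fitting ideals uses a non-vanishing theorem for $L$-values and a theorem on finite submodules of dual Selmer groups. The later short proof \cite{Kim25} gives a sharper result for elliptic curves with $F=K$ and $p$ split, but takes the main conjecture as input. Our \S\ref{sec:reduction} is the argument of these two papers, which Kim attributes to Kurihara.

Several other ideas below have precedents. Howard \cite{How06} axiomatized the Euler system argument over principal Artinian rings, using the duality twisted by $\tau$. Mazur and Rubin \cite{MR05} described Selmer modules by skew-Hermitian matrices. Xie \cite{Xie19} saw that global duality allows one to avoid Ihara's lemma, while keeping multiplicity one and the induction of \cite{BD05}. Nekov\'a\v{r} \cite{Nek12} and Sweeting \cite{Swe20} work without multiplicity one by bounding its failure. To our knowledge, the use of \cite{BLR91} for this purpose is Nekov\'a\v{r}'s idea. Sweeting also patches admissible primes in the manner of Taylor and Wiles, and our compactness step is an elementary form of this. For higher Fitting ideals see \cite{DLV26}, and for the analogous conjectures on Heegner points see \cite{CS26}.

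What we believe to be new is the criterion of \S\ref{sec:criterion}, and the observation that the weak but exact level raising of \S\ref{sec:raising} is all that it requires.

\section{CM points and the Bertolini-Darmon elements}\label{sec:theta}
\subsection{Towers of CM points}
The letter $D$ denotes a square-free multiple of $N^-$, prime to $cp$, whose prime factors are inert in $K$. Let $B\supset K$ be the quaternion algebra over $\Q$ of discriminant $D$, and $\mathcal R\subset B$ an Eichler order of level $N^+$. We call $D$ definite or indefinite according as $B$ is.

If $D$ is definite, put $X_D=B^\times\backslash\widehat B^\times/\widehat{\mathcal R}^\times$ and let $[b]$ be the class of $b\in\widehat B^\times$. If $D$ is indefinite, let $X_D/\Q$ be the Shimura curve with complex points $B^\times\backslash((\mathbb C\setminus\mathbb R)\times\widehat B^\times)/\widehat{\mathcal R}^\times$, and let $[b]$ be the class of $(z_0,b)$, where $z_0$ is a fixed point of $K^\times$. In both cases the Hecke operators $T_q$, $q\nmid N^+D$, act on divisors.

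The conductor of $b$ is that of the order $K\cap b\widehat{\mathcal R}b^{-1}$. Take elements $b_s$ of conductor $cp^s$, $s\geq0$, which agree away from $p$ and form a path in the Bruhat-Tits tree at $p$. Every element of conductor $cp^s$ occurs in such a sequence. The associated \textbf{tower} $x$ is the family of points
\[
x_s(\sigma)=[ab_s],\qquad\text{where $a\in\widehat K^\times$ has Artin symbol $\sigma\in\cG_s$.}
\]
On a curve, for the appropriate choice of $z_0$, Shimura's reciprocity law says that $x_s(1)\in X_D(H_s)$ and $x_s(\sigma)=\sigma x_s(1)$.

Listing the neighbours of a vertex of the tree gives the usual relations \cite[\S2.4]{BD96}:
\begin{align}
T_px_s(\sigma)&=x_{s-1}(\sigma)+\textstyle\sum_{\sigma'\mapsto\sigma}x_{s+1}(\sigma')\qquad(s\geq1),\label{eq:dist}\\
T_px_0(\sigma)&=\textstyle\sum_{\mathfrak p}x_0(\Fr_{\mathfrak p}\sigma)+u\sum_{\sigma'\mapsto\sigma}x_1(\sigma').\label{eq:dist0}
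\end{align}
Here $\mathfrak p$ runs over the primes of $K$ of norm $p$, and $u\in\{1,2,3\}$ is such that $u[H_1:H_0]$ is $p-1$ for split $p$ and $p+1$ for inert $p$. For $s\geq1$, put
\[
y_s(\sigma)=\alpha^{-s}x_s(\sigma)-\alpha^{-s-1}x_{s-1}(\sigma).
\]
Then \eqref{eq:dist} becomes
\begin{equation}\label{eq:norm}
\textstyle\sum_{\sigma'\mapsto\sigma}y_{s+1}(\sigma')=y_s(\sigma)+\alpha^{-s-1}(T_p-a_p)x_s(\sigma).
\end{equation}

\subsection{Theta elements}
Let $D$ be definite. An \textbf{eigenform} on $X_D$ is a function $g$ with values in $\cO$ or $\cO_n$, extended linearly to divisors, such that $g\circ T_q=a_qg$ for all $q\nmid N^+D$. We allow $g$ to be divisible by $\varpi$, or zero. By \eqref{eq:norm}, the elements $\sum_{\sigma\in\cG_s}g(y_s(\sigma))\sigma^{-1}$ are compatible as $s$ varies. We write $\theta(g,x)$ for the image of their limit in $\Lambda$ or in $\Lambda_n$, respectively.

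By the Jacquet-Langlands correspondence, we view $f$ as an $\cO$-valued eigenform on $X_{N^-}$ which is non-zero modulo $\varpi$. Fix a tower $x$ on $X_{N^-}$ and put
\[
\theta_\infty=\theta(f,x),\qquad L_p(F_\infty,f_\alpha)=\theta_\infty\theta_\infty^*,\qquad\vartheta_s=\sum_{\sigma\in\cG_s}f(x_s(\sigma))\sigma^{-1}.
\]
Choose $s$ with $F_r\subseteq H_s$, and let $L_p(F_r,f)$ be the image of $\vartheta_s\vartheta_s^*$ in $\cO[G_r]$. Our proof works for every such $s$. Up to units, Kim's elements are obtained with $s=r+1$, or with $s=0$ when $r=0$.

\section{Galois cohomology and Selmer groups}\label{sec:selmer}
\subsection{The Galois representation}
For each $q\mid pN^-$, the module $A$ has a $G_{\Q_q}$-stable divisible submodule $A^+$ of corank one, which depends on $q$. For $q=p$, the quotient $A/A^+$ is unramified and Frobenius acts on it by $\alpha$. For $q\mid N^-$, the group $G_{K_q}$ acts by $\chi$ on $A^+$ and trivially on $A/A^+$. Put $A_n^+=A^+[\varpi^n]$. Note that for each $a\in\Z_p^\times$, some element of inertia at $p$ acts on $T$ with eigenvalues $a$ and $1$.

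\begin{lem}\label{lem:image}
We have $\rho(G_F)=\rho(G_\Q)\ni-1$. Moreover $\rhobar(z)=-1$ for some commutator $z\in G_\Q$.
\end{lem}
\begin{proof}
The intersection of $F$ with the field cut out by $\rho$ is unramified at every prime, so it is $\Q$. This gives the equality.

By Dickson's classification, the projective image of $\rhobar$ is dihedral or contains the alternating group on four letters. It has an element of even order $p-1\geq4$, so in either case it contains a Klein four-group. Lifts of two generators of this group have a scalar commutator of determinant one. They do not commute, for otherwise they would be simultaneously diagonalizable and have cyclic projective image. So their commutator is $-1$. Finally, $\rho(z)^{p^j}$ tends to $-1$.
\end{proof}

\subsection{Local conditions}\label{subsec:local}
A prime $\ell\nmid Npc$ is \textbf{$n$-admissible} if it is inert in $K$, $\ell^2\not\equiv1\pmod p$, and $a_\ell\equiv\epsilon_\ell(\ell+1)\pmod{\varpi^n}$ for a sign $\epsilon_\ell$. Then $A_n=A_n^+\oplus A_n^-$, where $\Fr_\ell$ acts on the summands by $\epsilon_\ell\ell$ and $\epsilon_\ell$. Over $K_\ell$ the summands are $\cO_n(1)$ and $\cO_n$. Since $p\nmid\ell^2-1$,
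\[
\HH^1(K_\ell,A_n)=\HH^1(K_\ell,A_n^-)\oplus\HH^1(K_\ell,A_n^+)\simeq\cO_n\oplus\cO_n,
\]
and the first summand consists of the unramified classes. To fix the isomorphism, choose bases of $A_n^\mp$ and evaluate cocycles at Frobenius and at a generator $\sigma_\ell$ of tame inertia, respectively.

Fix a $K$-embedding $\overline\Q\subset\overline K_\ell$. It sends every $H_s$ into $K_\ell$. For finite $r$, the localizations of $\kappa\in\HH^1(F_r,A_n)$ above $\ell$ are recorded by
\[
(v_\ell(\kappa),\partial_\ell(\kappa)):=\sum_{\sigma\in G_r}\mathrm{res}_{K_\ell}(\sigma\kappa)\otimes\sigma^{-1}\in\cO_n[G_r]\oplus\cO_n[G_r].
\]
Both $v_\ell$ and $\partial_\ell$ are $\cO_n[G_r]$-linear.

At a place where $A_n^+$ is defined, a class is \textbf{ordinary} if its local image with coefficients in $A_n/A_n^+$ vanishes. Above an $n$-admissible $\ell$, a class is thus ordinary when $v_\ell=0$ and unramified when $\partial_\ell=0$.

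\begin{defn}
Let $r,n\leq\infty$, and let $D/N^-$ be a product of $n$-admissible primes (empty if $n=\infty$). The group $\Sel_D(F_r,A_n)$ consists of the classes in $\HH^1(F_r,A_n)$ that are ordinary above $pD$ and unramified elsewhere. For a finite set $S$ of primes not dividing $Np$, we define $\Sel^S_D$ by dropping the conditions above $S$. The minimal Selmer group $\Sel(F_r,A)$ consists of the classes that are ordinary above $p$ and locally trivial elsewhere.
\end{defn}

Since $\Sel\subseteq\Sel_{N^-}$ and Fitting ideals grow under passage to quotients, the second inclusions in Theorems \ref{thm:I} and \ref{thm:II} are automatic.

Put $\cX=\Sel_{N^-}(F_\infty,A)^\vee$, with $\Lambda$ acting by transposition. Complex conjugation is a $*$-semilinear automorphism of $\cX$, so the contragredient action would give an isomorphic module. The same holds at finite level.

\subsection{Control and duality}
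\begin{lem}[Control]\label{lem:control}
For $r,n\leq\infty$, with the conventions $\varpi^\infty=0$ and $\gamma^{p^\infty}=1$,
\[
\Sel^S_{N^-}(F_r,A_n)\simeq\Sel^S_{N^-}(F_\infty,A)[\varpi^n,\gamma^{p^r}-1].
\]
\end{lem}
\begin{proof}
We have $A^{G_F}=0$ by Lemma \ref{lem:image}, and so $A^{G_{F_\infty}}=0$ because $F_\infty/F$ is pro-$p$. This gives the assertion for the full cohomology groups. The local condition at a place $w$ of $F_r$ is vanishing in $\HH^1(\Delta_w,C[\varpi^n])$, where $(\Delta_w,C)$ is the decomposition group and $A/A^+$ if $w\mid pN^-$, and the inertia group and $A$ otherwise. So it suffices to show that
\[
\HH^1(\Delta_w,C[\varpi^n])\to\HH^1(\Delta_{w'},C)
\]
is injective for each place $w'\mid w$ of $F_\infty$.

If $w\mid p$, this holds because $C^{\Delta_{w'}}=0$ by Condition PO. If $w\nmid p$, then $\Delta_{w'}=\Delta_w$, and we need $C^{\Delta_w}$ to be divisible. Unless $w\mid N^+$, this module is all of $C$. If $w\mid N^+$, then $\rho$ and $\rhobar$ have the same conductor at $w$ by minimality, and their Swan conductors always agree. So their inertia invariants have the same dimension. Thus the corank of $A^{\Delta_w}$ equals the dimension of its $\varpi$-torsion, and it is divisible.
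\end{proof}

In particular, $\cX$ is finitely generated by Nakayama's lemma. Also $\Sel_{N^-}(F_r,A)=\varinjlim_n\Sel_{N^-}(F_r,A_n)$, which is the definition in \cite{Kim16}.

\begin{lem}[Duality]\label{lem:duality}
Let $r,n$ be finite and $S$ a finite set of $n$-admissible primes. After multiplying each $\partial_\ell$ by a unit of $\cO_n[G_r]$, the image of
\[
(v,\partial)=(v_\ell,\partial_\ell)_{\ell\in S}:\Sel^S_{N^-}(F_r,A_n)\to\cO_n[G_r]^S\oplus\cO_n[G_r]^S
\]
is its own orthogonal complement for the $\cO_n[G_r]$-bilinear form $v\cdot\partial'+\partial\cdot v'$.
\end{lem}
\begin{proof}
The determinant gives a perfect alternating pairing $A_n\times A_n\to\cO_n(1)$, so the local Tate pairings are perfect and symmetric. Each local condition is its own annihilator. For unramified classes away from $p$ this is standard. The ordinary classes form both the image of $\HH^1(A_n^+)\to\HH^1(A_n)$ and the kernel of the dual map.

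Let $\langle\,,\rangle$ be the sum of the Tate pairings on $P=\bigoplus_{w\mid S}\HH^1(F_{r,w},A_n)$. By Poitou-Tate duality \cite[Theorem 2.3.4]{MR04}, the image of $\Sel^S_{N^-}$ in $P$ is its own annihilator. Both the image and the pairing are invariant under $\Gal(F_r/\Q)$. So the image is also its own annihilator for the perfect pairing
\[
[a,b]=\sum_{\sigma\in G_r}\langle\sigma a,\tau b\rangle\,\sigma^{-1}.
\]
This pairing is $\cO_n[G_r]$-linear in $a$. It is symmetric, since $\tau\sigma=\sigma^{-1}\tau$ gives $\langle\sigma a,\tau b\rangle=\langle\tau a,\sigma b\rangle$. The part of $P$ above $\ell$ is the sum of an unramified and an ordinary summand. Each is free of rank one, $\tau$-stable and isotropic, so their generators pair to a unit. We absorb this unit into $\partial_\ell$.
\end{proof}

\section{The divisibility criterion}\label{sec:criterion}
Let $R$ be a commutative ring, $\M$ a skew-symmetric $t\times t$ matrix over $R$, and $\theta\in R$. Let $\mathbf e_1$ be the first standard basis vector.

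\begin{defn}
A \textbf{descent} for $(\M,\theta)$ is defined by recursion on $t$. If $t=0$, it is the empty datum. If $t>0$, it is a vector $v\in R^t$ with
\[
v_1=0,\qquad\M v=\theta\mathbf e_1,
\]
together with a descent for $(\M^{(k)},v_k)$ for each $k=2,\dots,t$.
\end{defn}

A descent is thus a list of elements of $R$ whose length depends only on $t$. Ring homomorphisms carry descents to descents.

\begin{prop}\label{prop:criterion}
If $R$ is a domain and $(\M,\theta)$ has a descent, then $\theta^2\in(\det\M)$.
\end{prop}
\begin{proof}
We use induction on $t$, and may assume $t>0$ and $\theta\neq0$. Then $v_k\neq0$ for some $k>1$. Let $Q$ be the identity matrix with its $k$-th column replaced by $v$, so that $\det Q=v_k$. The $k$-th column of the skew-symmetric matrix $Q^{\mathsf T}\M Q$ is $\theta Q^{\mathsf T}\mathbf e_1=\theta\mathbf e_1$, so its $k$-th row is $-\theta\mathbf e_1^{\mathsf T}$. Its other entries are those of $\M$. Expanding along this row and column gives \eqref{eq:key}.

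By induction, $v_k^2=a\det\M^{(k)}$ for some $a\in R$. In particular $\det\M^{(k)}\neq0$, and cancelling it from \eqref{eq:key} leaves $\theta^2=a\det\M$.
\end{proof}

\section{From the Euler system divisibility to the Mazur-Tate conjecture}\label{sec:reduction}
\begin{prop}\label{prop:reduction}
Theorem \ref{thm:I} implies Theorem \ref{thm:II}.
\end{prop}
\begin{proof}
By Lemma \ref{lem:control}, $\Sel_{N^-}(F_r,A)^\vee=\cX\otimes_\Lambda\cO[G_r]$. Fitting ideals commute with base change, so it suffices to show that $\theta_\infty$ divides $\vartheta_s$ in $\cO[G_r]$.

Let $\widetilde\Lambda=\varprojlim\cO[\cG_s]$, and let $\nu:\cO[\cG_{s-1}]\to\cO[\cG_s]$ be the $\widetilde\Lambda$-linear map sending a group element to the sum of its lifts. By definition, $\theta_\infty$ is the image of $\widetilde\theta=(\widetilde\theta_s)\in\widetilde\Lambda$, where
\[
\vartheta_s=\alpha^s\widetilde\theta_s+\alpha^{-1}\nu(\vartheta_{s-1})\qquad(s\geq1).
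\]
By \eqref{eq:dist0}, we have $u\widetilde\theta_0=\mathcal E\vartheta_0$, where $\mathcal E=\prod_{\mathfrak p\mid p}(1-\alpha^{-1}\Fr_{\mathfrak p})$ if $p$ splits and $\mathcal E=1-\alpha^{-2}$ if $p$ is inert. Lift $\mathcal E$ to $\widetilde\Lambda$. Induction on $s$ gives $\mathcal E\vartheta_s\in\widetilde\theta\,\cO[\cG_s]$. In $\cO[G_0]$, each factor of $\mathcal E$ divides $1-\alpha^{-d}$, which is a unit by Condition PO. As $F_r/F$ is a $p$-extension, $\mathcal E$ is also a unit in $\cO[G_r]$.
\end{proof}

\section{Shimura curves and their reductions}\label{sec:curves}
For indefinite $D$, the curve $X_D$ is smooth, projective and geometrically connected. Let $J_D$ be its Jacobian. We quote two classical results.

\begin{thm}[Good reduction]\label{thm:good}
Let $D$ be indefinite.
\begin{enumerate}
\item The curve $X_D$ has good reduction at each $q\nmid N^+D$. If also $q\neq p$, then $\Fr_q^2-T_q\Fr_q+q=0$ on the Tate module $\Ta J_D$.
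\item Let $\ell\nmid Dcp$ be inert in $K$. The supersingular points are parametrized by a map $X_{D\ell}\to X_D(\mathbb F_{\ell^2})$ which commutes with $T_q$ for $q\nmid N^+D\ell$. The reduction of any tower on $X_D$ is the image of a tower on $X_{D\ell}$.
\end{enumerate}
\end{thm}

See \cite{Car86} for (1) and for the supersingular points, and \cite[\S3]{CV05} or \cite[\S3]{Zha14} for the reduction of CM points.

\begin{thm}[Bad reduction]\label{thm:bad}
Let $D$ be definite, let $\ell\nmid Dcp$ be inert in $K$, and put $J=J_{D\ell}$.
\begin{enumerate}
\item For each $q\mid D\ell$, there are a split torus $\mathbf G$ over $K_q$ and a lattice $Y\subset\mathbf G(K_q)$ with $J(L)=\mathbf G(L)/Y$ for all algebraic extensions $L/K_q$. The valuation $\mathbf G(K_q)\to X_*(\mathbf G)$ induces the specialization map $\mathrm{sp}:J(K_q)\to\Phi_q=X_*(\mathbf G)/Y$ to the component group. All of this is compatible with Hecke operators.
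\item The group $\Phi_\ell\otimes\Z_p$ is the quotient of the degree zero part of $\Z_p[X_D\times\Z/2\Z]$ by the elements
\[
(\ell+1)(b,i)-(T_\ell b,i+1),\qquad b\in X_D,\ i\in\Z/2\Z.
\]
For $q\nmid N^+D\ell$, the operator $T_q$ acts on it through $X_D$.
\item For each tower $x$ on $X_D$, there is a tower $x'$ on $X_{D\ell}$ such that, for all $q\nmid N^+D\ell$,
\[
\mathrm{sp}\big((T_q-q-1)x'_s(\sigma)\big)=\big((T_q-q-1)x_s(\sigma),0\big)\quad\text{in }\Phi_\ell\otimes\Z_p.
\]
\end{enumerate}
\end{thm}

This is the \v{C}erednik-Drinfeld uniformization \cite{BC91}, combined with the description of component groups by dual graphs in Edixhoven's appendix to \cite{BD97}. See \cite[\S\S1.6, 1.8]{Nek12} or \cite[\S3]{CH15}. The vertices of the dual graph are $X_D\times\Z/2\Z$. The relations in (2) come from its Laplacian, whose weights divide $12$ and so are $p$-adic units. In both theorems, the reduction of CM points is $[b]\mapsto[b]$, for a suitable identification of the two adelic quaternion algebras away from $\ell$ which respects $K$.

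\section{Level raising mod $\varpi^n$}\label{sec:raising}
Let $D$ be definite, $g:X_D\to\cO_n$ an eigenform, and $\ell\nmid D$ an $n$-admissible prime. Put $J=J_{D\ell}$ and $U=\Ta J\otimes_{\Z_p}\cO$. Let $\cI$ be the ideal of the Hecke algebra generated by $\varpi^n$ and the $T_q-a_q$ for $q\nmid N^+D\ell$.

\begin{lem}\label{lem:blr}
There is an $\cO_n$-module $W$, with trivial Galois action, such that $U/\cI U\simeq A_n\otimes_{\cO_n}W$ as $G_\Q$-modules.
\end{lem}
\begin{proof}
We follow Boston, Lenstra and Ribet \cite{BLR91}. By Burnside's theorem and Nakayama's lemma, $\rho:\cO_n[G_\Q]\to\mathrm{End}_{\cO_n}(A_n)$ is surjective. Every module over this matrix ring has the stated form. So we must show that each $a\in\ker\rho$ kills $U/\cI U$.

Define an anti-involution of $\cO_n[G_\Q]$ by $\sigma^\dagger=\chi(\sigma)\sigma^{-1}$. The equalities below are between operators on $U/\cI U$. By Theorem \ref{thm:good}(1) and the Chebotarev density theorem, $b+b^\dagger=\mathrm{tr}\,\rho(b)$ for all $b$. Hence $ab=-(ab)^\dagger=-b^\dagger a^\dagger=b^\dagger a$, and therefore
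\[
abb'=b'^\dagger b^\dagger a=b'^\dagger ab=ab'b\qquad\text{for all }b,b'.
\]
For the commutator $z$ of Lemma \ref{lem:image}, this gives $az=a=az^{-1}$. Since $\chi(z)=1$, we get $2a=a(z+z^\dagger)=\mathrm{tr}\,\rho(z)\,a$. But $2-\mathrm{tr}\,\rho(z)\equiv4\pmod\varpi$, so $a=0$.
\end{proof}

Since $g\circ T_\ell=\epsilon_\ell(\ell+1)g$, Theorem \ref{thm:bad}(2) shows that $\widetilde g(b,i)=\epsilon_\ell^{\,i}g(b)$ defines a map $\widetilde g:\Phi_\ell\otimes\cO\to\cO_n$. It vanishes on $\cI(\Phi_\ell\otimes\cO)$. We write $\Kum$ for the Kummer map of $J$, with values in the cohomology of $U$.

\begin{prop}\label{prop:raising}
There is an $\cO[G_\Q]$-linear map $\phi:U/\cI U\to A_n$ such that, for all $P\in J(K_\ell)$, the class $\phi_*\Kum(P)\in\HH^1(K_\ell,A_n)$ has coordinates $(0,\widetilde g(\mathrm{sp}\,P))$.
\end{prop}
\begin{proof}
Let $\mathbf G$ and $Y$ uniformize $J$ over $K_\ell$, and put $U^+=\Ta\mathbf G\otimes\cO$. A Frobenius element $\Fr\in G_{K_\ell}$ acts by $\ell^2$ on $U^+$ and trivially on $U/U^+=Y\otimes\cO$. So $(\Fr-1)/(\ell^2-1)$ is a Hecke-equivariant projector of $U$ onto $U^+$. The same operator projects $A_n$ onto $A_n^+$. By Lemma \ref{lem:blr},
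\[
U^+/\cI U^+=A_n^+\otimes W.
\]
The element $\sigma_\ell$ gives a generator of $\Z_p(1)$, and so identifies $U^+$ with $X_*(\mathbf G)\otimes\cO$. The composite
\[
U^+\longrightarrow\Phi_\ell\otimes\cO\xrightarrow{\ \widetilde g\ }\cO_n\simeq A_n^+
\]
kills $\cI U^+$. It therefore equals $1\otimes\mu$ for a linear form $\mu:W\to\cO_n$. Define $\phi=1\otimes\mu$ on $A_n\otimes W$.

Lift $P$ to $\widetilde P\in\mathbf G(K_\ell)$. The Kummer cocycle of $\widetilde P$ represents $\Kum(P)$ and takes values in $U^+$. Its value at $\sigma_\ell$ is the valuation of $\widetilde P$, which $\phi$ sends to $\widetilde g(\mathrm{sp}\,P)$.
\end{proof}

\section{Heegner classes and the reciprocity laws}\label{sec:classes}
Fix $n$. For definite $D$, let $\Theta_D\subseteq\Lambda_n$ be the ideal generated by the elements $\theta(g,x)$, for all eigenforms $g:X_D\to\cO_n$ and all towers $x$ on $X_D$.

\begin{thm}[The two reciprocity laws]\label{thm:classes}
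Let $D$ be definite, with $D/N^-$ a product of $n$-admissible primes, and let $\ell\nmid D$ be $n$-admissible. For each $\theta\in\Theta_D$, there is $\kappa\in\Sel_{D\ell}(F_n,A_n)$ such that
\begin{enumerate}
\item $\partial_\ell(\kappa)=\theta$, and
\item $v_{\ell'}(\kappa)\in\Theta_{D\ell\ell'}$ for every $n$-admissible prime $\ell'\nmid D\ell$.
\end{enumerate}
\end{thm}

Note that the statement is unaffected if $\partial_\ell$ is multiplied by a unit of $\Lambda_n$.

\begin{proof}
By linearity, we may assume $\theta=\theta(g,x)$. Take $J$ and $\phi$ as in \S\ref{sec:raising}. Take $x'$ as in Theorem \ref{thm:bad}(3), with associated divisors $y'_s(\sigma)$.

\emph{Step 1: construction.} Choose a prime $q_0\nmid N^+D\ell p$ with $\rhobar(\Fr_{q_0})=-1$. Then $q_0\equiv1\pmod p$, so $q_0$ is not admissible, and $a_{q_0}-q_0-1\equiv-4$ is a unit. For a divisor $y$ on $X_{D\ell}$ rational over a field $L$, put
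\[
\delta(y)=(a_{q_0}-q_0-1)^{-1}\phi_*\Kum\big((T_{q_0}-q_0-1)y\big)\in\HH^1(L,A_n).
\]
The map $\delta$ commutes with restriction, traces and Galois conjugation, and $\delta\circ T_q=a_q\delta$ for $q\nmid N^+D\ell$. By \eqref{eq:norm}, the classes
\[
\kappa_r=\delta\big(\mathrm{Tr}_{H_s/F_r}\,y'_s(1)\big)\in\HH^1(F_r,A_n)\qquad(s\gg0)
\]
are independent of $s$ and compatible under corestriction. Put $\kappa=\kappa_n$. For any $n$-admissible prime $q$, we have
\begin{equation}\label{eq:loc}
(v_q(\kappa),\partial_q(\kappa))=\sum_{\sigma\in\cG_s}\delta(y'_s(\sigma))\otimes\sigma^{-1}\quad\text{in }\Lambda_n\oplus\Lambda_n,
\end{equation}
where $\delta$ is computed over $K_q$.

\emph{Step 2: the reciprocity laws.} Over $K_\ell$, Proposition \ref{prop:raising} and Theorem \ref{thm:bad}(3) give $\delta(x'_s(\sigma))=(0,g(x_s(\sigma)))$. With \eqref{eq:loc}, this proves (1).

At $\ell'$ the Jacobian has good reduction. So $\delta$ over $K_{\ell'}$ factors through the map $\overline\delta$ defined by the same formula on the special fibre, with values in $\HH^1(\mathbb F_{\ell'^2},A_n)\simeq\cO_n$. Let $g'$ be the composite of $X_{D\ell\ell'}\to X_{D\ell}(\mathbb F_{\ell'^2})$ with $\overline\delta$. By Theorem \ref{thm:good}(2), $g'$ is an eigenform and $x'$ reduces to a tower $x''$ on $X_{D\ell\ell'}$. Now \eqref{eq:loc} reads $v_{\ell'}(\kappa)=\theta(g',x'')$, which proves (2).

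\emph{Step 3: the local conditions.} The class $\kappa$ lies in $\phi_*\Kum(J(F_n)\otimes\cO)$. Let $w$ be a place of $F_n$ above a prime $q$, with inertia group $I_w$. If $q\nmid N^+D\ell p$, then $\kappa$ is unramified at $w$ by good reduction.

Let $q\mid N^+$. The extension $F_r/F_n$ is unramified at $w$, and its local degree $p^j$ tends to infinity with $r$. As $\kappa$ is a corestriction from $F_r$, its restriction to $I_w$ has the form $\sum_{i<p^j}\Fr_w^i\eta$, with $\eta\in\HH^1(I_w,A_n)$ fixed by $\Fr_w^{p^j}$. The $p$-group $\HH^1(I_w,A_n)$ is finite, so these fixed subgroups are constant for $j\geq j_0$, say. The sum is then divisible by $p^{j-j_0}$, and it vanishes for large $j$.

Let $q\mid D\ell$. By Theorem \ref{thm:bad}(1), the localization of $\kappa$ has a cocycle with values in $\phi(\Ta\mathbf G\otimes\cO)$, on which $G_{K_q}$ acts by $\chi$. If $q^2\not\equiv1\pmod p$, this submodule lies in $A_n^+$, since the action on $A_n/A_n^+$ is trivial. Otherwise $q\mid N^-$, and Condition CR gives $A_n^{I_w}=A_n^+$, with the same conclusion. So $\kappa$ is ordinary at $w$.

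Let $q=p$. Then $J$ has good reduction. On $I_w$, Kummer cocycles take values in the Tate module $U^0$ of the connected part $J[p^\infty]^0$. We claim that $\phi(U^0)\subseteq A_n^+$. If not, $U^0$ has a quotient $\Z/p\Z$ with trivial action of the inertia group of $\Q_p$. This is the generic fibre of a connected finite flat quotient of $J[p]^0$ over $\Z_p^{\mathrm{ur}}$. But when the ramification index is less than $p-1$, a finite flat commutative $p$-group scheme is determined by its generic fibre \cite[Th\'eor\`eme 3.3.3]{Ray74}. So this quotient is \'etale, a contradiction. Hence the image of $\kappa$ in $\HH^1(F_{n,w},A_n/A_n^+)$ is unramified. It is therefore zero, because $\Fr_w-1$ is invertible on $A_n/A_n^+$ by Condition PO.
\end{proof}

\section{The supply of admissible primes and the Selmer matrix}\label{sec:matrix}
\begin{lem}\label{lem:chebotarev}
A non-zero class $\eta\in\HH^1(F,A_1)$ has non-zero localization above infinitely many $n$-admissible primes.
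\end{lem}
\begin{proof}
Localization above a rational prime commutes with $\tau$. Replacing $\eta$ by one of $\eta\pm\tau\eta$, we may assume $\tau\eta=\epsilon\eta$ for a sign $\epsilon$. Represent $\eta$ by a cocycle, and put $L=F(A_n)$. By Lemma \ref{lem:image}, $\Gal(L/F)$ contains the central element $-1$, so $\HH^1(L/F,A_1)=0$. Thus $\eta|_{G_L}$ is a non-zero homomorphism. Its image is $G_F$-stable and so spans $A_1$.

By Lemma \ref{lem:image} and the action of inertia at $p$, there is $\beta\in G_\Q$ which restricts to $\tau$ on $F$ and has eigenvalues $2\epsilon$ and $\epsilon$ on $T$. For $h\in G_L$,
\[
\eta\big((h\beta)^2\big)=\eta(h)+\eta(\beta h\beta^{-1})+\eta(\beta^2)=(1+\epsilon\beta)\eta(h)+\eta(\beta^2).
\]
In the line $A_1/(\beta^2-1)A_1$ this equals $2\eta(h)+\eta(\beta^2)$, which is non-zero for some $h$.

Take a finite Galois extension of $\Q$ containing $L$ through which the cocycle factors. Infinitely many unramified primes $\ell\nmid Npc$ have Frobenius $h\beta$ in it. They are inert in $K$, and $\ell\equiv2$ and $a_\ell\equiv3\epsilon$ modulo $\varpi^n$, so they are $n$-admissible. At a place of $F$ with Frobenius $(h\beta)^2$, the class $\eta$ is non-zero by the choice of $h$.
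\end{proof}

Membership in a Fitting ideal can be checked after a faithfully flat extension, and our Selmer groups commute with unramified extensions of $\cO$. So we now assume that $\cO$ contains the $[F:K]$-th roots of unity. Then $\Lambda$ is a product of power series rings in one variable over $\cO$. Fix a factor $R=e\Lambda$, with $e$ the idempotent of a character of $G_0$. Put
\[
R_n=e\Lambda_n,\qquad t=\dim_{\mathbb F}e\,\Sel_{N^-}(F,A_1),\qquad\mathfrak F=\Fitt_\Lambda(\cX).
\]
The ring $R_n$ is a group ring over $\cO_n$, so $R_n^\vee\simeq R_n$.

\begin{prop}\label{prop:matrix}
For each $n$, there is a set $S$ of $t$ $n$-admissible primes such that $v:e\,\Sel^S_{N^-}(F_n,A_n)\to R_n^S$ is an isomorphism. With $\partial$ normalized as in Lemma \ref{lem:duality}, the matrix $\M$ of $\partial\circ v^{-1}$ is skew-symmetric, and $\mathfrak FR_n=(\det\M)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:chebotarev} $t$ times, each time to a class killed by the previous localizations. This gives $S$ such that $v:e\,\Sel_{N^-}(F,A_1)\to\mathbb F^S$ is an isomorphism. If $\eta\in e\,\Sel^S_{N^-}(F,A_1)$, then $\partial(\eta)$ is orthogonal to all of $\mathbb F^S$ by Lemma \ref{lem:duality}. So $\eta\in e\,\Sel_{N^-}(F,A_1)$, and $v$ is injective on $e\,\Sel^S_{N^-}(F,A_1)$.

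Suppose that $v$ has a kernel on $e\,\Sel^S_{N^-}(F_n,A_n)$. The kernel contains a non-zero class killed by $\varpi$ and $\gamma-1$. By Lemma \ref{lem:control}, it comes from some $\eta\in e\,\Sel^S_{N^-}(F,A_1)$. Each $\ell\in S$ splits completely in $F_n/K$, and $\mathrm{Hom}(G_{K_\ell},A_1^-)\to\mathrm{Hom}(G_{K_\ell},A_n^-)$ is injective. Hence $v(\eta)=0$, a contradiction. So $v$ is injective.

By Lemma \ref{lem:duality}, the image of $(v,\partial)$ in $R_n^S\oplus R_n^S$ is its own orthogonal complement. It therefore has $|R_n|^t$ elements, and $v$ is bijective. This image is the graph of $\M$, and its isotropy means $\M^{\mathsf T}=-\M$. Finally $e\,\Sel_{N^-}(F_n,A_n)\simeq\ker\M$. Dualizing and using Lemma \ref{lem:control}, we get $\cX\otimes_\Lambda R_n\simeq\mathrm{coker}\,\M^{\mathsf T}$.
\end{proof}

\section{The Euler system argument and completion of the proof}\label{sec:end}
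\begin{prop}\label{prop:descent}
Let $S$ and $\M$ be as in Proposition \ref{prop:matrix}, and order $S$ in any way. Then $(\M,e\theta_\infty)$ has a descent over $R_n$.
\end{prop}
\begin{proof}
Let $S'\subseteq S$ have a complement of even size. Put $D=N^-\prod_{q\in S\setminus S'}q$, and let $\M_{S'}$ be the principal submatrix indexed by $S'$. We show by induction on $|S'|$ that $(\M_{S'},\theta)$ has a descent for every $\theta\in e\Theta_D$. The proposition is the case $S'=S$, since $\theta_\infty$ maps to $\theta(f\bmod\varpi^n,x)\in\Theta_{N^-}$.

There is nothing to prove if $S'$ is empty. Otherwise let $\ell$ be its first element. Take $\kappa$ from Theorem \ref{thm:classes} and replace it by $e\kappa$. It lies in $e\,\Sel^S_{N^-}(F_n,A_n)$, so $\M v(\kappa)=\partial(\kappa)$. Since $\kappa$ is ordinary above $D\ell$, the vector $v(\kappa)$ is supported on $S'\setminus\{\ell\}$. Since $\kappa$ is unramified above $S'\setminus\{\ell\}$ and $\partial_\ell(\kappa)=\theta$, we get $\M_{S'}v(\kappa)=\theta\mathbf e_1$. For $\ell'\in S'\setminus\{\ell\}$, the coordinate $v_{\ell'}(\kappa)$ lies in $e\Theta_{D\ell\ell'}$. So $(\M_{S'\setminus\{\ell,\ell'\}},v_{\ell'}(\kappa))$ has a descent by induction.
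\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:I} and \ref{thm:II}]
Let $Z_n$ be the set of pairs consisting of a skew-symmetric $t\times t$ matrix $\M$ over $R_n$ with $(\det\M)=\mathfrak FR_n$, and a descent for $(\M,e\theta_\infty)$. This set is finite, and it is non-empty by Propositions \ref{prop:matrix} and \ref{prop:descent}. Its definition does not mention $S$, and $t$ does not depend on $n$, so reduction maps $Z_{n+1}$ to $Z_n$. Hence $\varprojlim Z_n$ is non-empty.

An element of the limit is a skew-symmetric matrix $\M$ over the domain $R$, with a descent for $(\M,e\theta_\infty)$. Ideals of $R$ are closed, so $(\det\M)=e\mathfrak F$. Proposition \ref{prop:criterion} gives $e\theta_\infty^2\in e\mathfrak F$. As $e$ was arbitrary, $\mathfrak F$ is principal and contains $\theta_\infty^2$.

The action of $\tau$ on $\cX$ shows that $\mathfrak F^*=\mathfrak F$, so $\mathfrak F$ also contains $(\theta_\infty^*)^2$. Thus $(\theta_\infty\theta_\infty^*)^2\in\mathfrak F^2$. Since $\mathfrak F$ is principal and each factor of $\Lambda$ has unique factorization, $\theta_\infty\theta_\infty^*\in\mathfrak F$. This is Theorem \ref{thm:I}, and Theorem \ref{thm:II} follows by Proposition \ref{prop:reduction}.
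\end{proof}

\end{document}
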